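\documentclass[12pt,a4paper,leqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,hmargin={3cm,3cm},vmargin={3cm,3.5cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tx}{tx}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\capa}{cap}
\newcommand{\comp}{\mathcal C}
\newcommand{\Max}{\mathrm{max}}
\newcommand{\Sec}{\mathrm{sec}}
\newcommand{\bV}{\bar{\mathcal V}}
\newcommand{\Tr}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The vacant set on tree-like expanders]{A short proof of the phase
transition for the vacant set of a random walk on tree-like expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

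\begin{abstract}
Let a simple random walk run for time $un$ on a locally tree-like
$d$-regular expander with $n$ vertices. Černý, Teixeira and Windisch proved
that the unvisited vertices form only components of size $O(\log n)$ when
$u$ exceeds an explicit value $u_\star$, and that they contain a unique giant
component when $u<u_\star$. We give a short, self-contained proof of this
theorem, with the same assumptions and error bounds. It combines a
first-order estimate of the probability that a small connected set is not
visited, two counting arguments, and a sprinkling in which pieces of the
trajectory are replaced by shortcuts. The proof also shows that the density
of the giant component converges to the percolation probability of the
vacant set of random interlacements on the $d$-regular tree.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the \emph{vacant set} of a random walk on a finite graph,
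the set of vertices that the walk has not reached after a time proportional
to the size of the graph. On regular expanders with few short cycles, Černý,
Teixeira and Windisch \cite{CTW11} showed that this set has a sharp
percolation transition, and they computed the threshold. Our purpose is to
give a much shorter and more elementary proof of their result.

The percolation of the vacant set was first studied by Benjamini and Sznitman
\cite{BS08}, on the discrete torus. Sznitman \cite{Szn10} introduced random
interlacements as a model for the local picture. On a regular tree the vacant
cluster of a vertex in this model is a branching process \cite{Tei09}, and
the threshold found in \cite{CTW11} is the point where that process becomes
critical.

\medskip

We turn to the statements. Fix $d\ge3$, $\alpha_1\in(0,1)$ and $\alpha_2>0$.
Let $G=(V,\mathcal E)$ be a connected graph with $n$ vertices which satisfies
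the assumptions of \cite{CTW11}:
\begin{gather}
\tag{A0}\label{A0}\text{every vertex has degree $d$,}\\
\tag{A1}\label{A1}\text{no ball of radius $\alpha_1\log_{d-1}n$ contains more
than one cycle,}\\
\tag{A2}\label{A2}\text{the spectral gap $\lambda_G$ is larger than $\alpha_2$.}
\end{gather}
Let $(X_t)_{t\ge0}$ be the continuous-time simple random walk on $G$, with
jump rate one and uniform starting point. For $u\ge0$ put
\[
\mathcal V^u=V\setminus\{X_t:0\le t\le un\},
\]
and let $\comp^u_\Max$ and $\comp^u_\Sec$ be the largest and the second
largest connected component of $\mathcal V^u$. Set
\begin{equation}\label{e:ustar}
u_\star=\frac{d(d-1)\ln(d-1)}{(d-2)^2}.
\end{equation}
We write $\theta(u)$ for the survival probability of the branching process
mentioned above. It is given in \eqref{e:theta}, and it is positive exactly
when $u<u_\star$.

In the following theorems the constants $K$ and $C$ depend only on $d$,
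$\alpha_1$, $\alpha_2$ and the parameters named in the statement. In
particular they are uniform along any sequence of graphs satisfying
\eqref{A0}--\eqref{A2}.

\begin{theorem}[subcritical phase]\label{t:sub}
Let $u>u_\star$ and $\sigma>0$. Under \eqref{A0}--\eqref{A2} there are
$K,C<\infty$ with
\[
P\big[|\comp^u_\Max|\ge K\ln n\big]\le Cn^{-\sigma}.
\]
\end{theorem}

\begin{theorem}[supercritical phase]\label{t:super}
Let $u<u_\star$, $\rho\in(0,\theta(u))$ and $\sigma>0$. Under
\eqref{A0}--\eqref{A2} there is $C<\infty$ with
\[
P\big[|\comp^u_\Max|\ge\rho n\big]\ge1-Cn^{-\sigma}.
\]
\end{theorem}

\begin{theorem}[supercritical phase--uniqueness]\label{t:uniq}
Let $u<u_\star$ and $\kappa,\sigma>0$. Under \eqref{A0}--\eqref{A2} there is
$C<\infty$ with
\[
P\big[|\comp^u_\Sec|\ge\kappa n\ \text{ or }\
|\comp^u_\Max|\ge(\theta(u)+\kappa)n\big]\le Cn^{-\sigma}.
\]
\end{theorem}

These statements contain Theorems 1.1--1.3 of \cite{CTW11}. They say slightly
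more: there, $\rho$ is an unspecified positive constant and uniqueness is
stated without a rate.

We mention some related results. For uniformly random regular graphs, Cooper
and Frieze \cite{CF13} found another proof of the phase transition, by
observing that the vacant graph is a random graph with a given degree
sequence. Černý and Teixeira \cite{CT13} used this to find the critical window
and the density of the giant component. That method averages over the graph
and does not apply to a given expander. For Bernoulli percolation on expanders
of large girth, the giant component and its density were obtained in
\cite{ABS04,KLS20}. The analogous result for level sets of the Gaussian free
field, under \eqref{A0}--\eqref{A2}, is in \cite{Cer21}.

\medskip

We next describe the proofs. Three ideas are taken from \cite{CTW11}: the walk
is compared with independent segments joined by bridges, the sprinkling
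removes segments at random, and concentration comes from bounded differences.
The union bound that ends the sprinkling goes back to \cite{AKS82,ABS04}. No
result of these papers is used. Our only estimate on the segments,
Proposition~\ref{p:avoid}, says that a small connected set is vacant with
roughly the same probability as on the tree. It follows from a last-visit
decomposition.

For Theorem~\ref{t:sub}, the argument of \cite{CTW11} explores a cluster
vertex by vertex. This calls for sharp conditional hitting estimates, and for
a bound on the number of steps at which they fail. We use instead a first
moment bound for trees with marked leaves, which is a generating-function form
of the tree-graph inequalities of Aizenman and Newman \cite{AN84}. It needs no
conditioning.

For Theorem~\ref{t:super} one needs many components of mesoscopic size. In
\cite{CTW11} they come from a coupling with a branching process up to
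logarithmic depth, followed by a proof that they survive the insertion of the
bridges. We only look at balls of \emph{fixed} radius, where the bridges are
negligible. By \eqref{A1}, a small component has hardly more edges than
vertices. So, much as in the argument of Burton and Keane \cite{BK89}, few of
its vertices have three long arms. An infinite cluster on the tree does
contain such vertices. Hence almost every vertex whose cluster looks infinite
locally lies in a component of at least mesoscopic size.

To merge these components, we give each segment a \emph{shortcut}, a short
bridge with the same endpoints. Whichever segments are exchanged for their
shortcuts, the resulting path is still very nearly a random walk. This
replaces the long-range bridges of \cite{CTW11}. Since no density is lost in
these two steps, Theorem~\ref{t:uniq} follows by counting vertices, without a
second sprinkling.

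\begin{remark}
The assumptions hold for expanders of logarithmic girth and for typical random
$d$-regular graphs; see \cite[Remark 1.4]{CTW11}. We use \eqref{A1} only
through \eqref{e:sparse} and \eqref{e:treelike}. For these it is enough that
the radius in \eqref{A1}, divided by $\ln\ln n$, tends to infinity.
\end{remark}

Section~\ref{s:not} fixes the notation and collects elementary facts. The
avoidance estimate is proved in Section~\ref{s:avoid}, and the coupling with
the walk in Section~\ref{s:coupling}. The three theorems are then proved in
Sections~\ref{s:sub}, \ref{s:super} and~\ref{s:uniq}.

\section{Notation}\label{s:not}

\subsection{Basic notation}
Positive constants $c,C$ may change from line to line. They, and the terms
$o(\cdot)$ and $O(\cdot)$, may depend on $d,\alpha_1,\alpha_2$ and on fixed
parameters such as $u,v,q,r,\eps$, but not otherwise on $G$. We assume
throughout that $n$ is large; smaller $n$ are covered by increasing $C$ in the
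theorems. An event holds \emph{with overwhelming probability} (w.o.p.) if its
complement has probability $O(n^{-\sigma})$ for every $\sigma>0$. We set
\[
\ell=\lceil\ln^2n\rceil,\qquad L=\ell^2,\qquad
R=\lfloor\alpha_1\log_{d-1}n\rfloor .
\]

A set $A\subset V$ is identified with the subgraph it induces, and
$\mathcal E_A$ is its edge set. For connected $A$, the tree excess
$\tx(A)=|\mathcal E_A|-|A|+1$ counts the edges outside a spanning tree. We
write $B(x,r)$ for the ball of radius $r$ around $x$, so that
$|B(x,r)|\le d^{r+1}$, and $B(A,r)=\bigcup_{x\in A}B(x,r)$.

Part (i) of the next lemma is a bound of Moore type. Similar bounds appear in
\cite{AHL02,MOP20} and, for sets of logarithmic size, in
\cite[Section 5]{CTW11}. We prove it by the usual ball-growing argument, cf.\
\cite{Awe85}.

\begin{lemma}\label{l:sparse}
(i) Every $A\subset V$ satisfies $|\mathcal E_A|\le|A|^{1+1/R}$.

(ii) For $r<R$, at most $2d^{r+1}n/(R-r)$ of the balls $B(x,r)$ contain a cycle.
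\end{lemma}

\begin{proof}
(i) Put $a=|A|^{1/R}$. We show by induction on $|D|$ that
$|\mathcal E_D|\le a|D|$ for all $D\subset A$. Pick $x\in D$, and let $D_j$ be
the ball of radius $j$ around $x$ in the graph $D$. Since $|D_0|=1$ and
$|D_R|\le a^R$, some $j<R$ has $|D_{j+1}|\le a|D_j|$. The set $D_{j+1}$ is
connected and lies in $B(x,R)$, so by \eqref{A1} it spans at most $|D_{j+1}|$
edges. These include every edge of $D$ that meets $D_j$. Thus
$|\mathcal E_D|\le a|D_j|+|\mathcal E_{D\setminus D_j}|\le a|D|$.

(ii) Choose a vertex on each cycle of length at most $2r+1$. By \eqref{A1},
the vertices chosen for different cycles are at distance more than $R-r$. The
balls of radius $\lfloor(R-r)/2\rfloor$ around them are therefore disjoint, and
each has at least $(R-r)/2$ vertices. So there are at most $2n/(R-r)$ such
cycles. If $B(x,r)$ is not a tree it contains one of them, and then $x$ is
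within distance $r$ of a chosen vertex.
\end{proof}

Since $(L^2)^{1/R}\to1$, part (i) gives
\begin{equation}\label{e:sparse}
|\mathcal E_A|\le(1+o(1))|A|\qquad\text{uniformly over $A\subset V$ with
$|A|\le L^2$}.
\end{equation}
By part (ii), there is a sequence $r_n\to\infty$ such that
\begin{equation}\label{e:treelike}
\text{$B(x,r_n)$ is a tree for all but $o(n)$ vertices $x$.}
\end{equation}

\subsection{Random walk on graphs}
Let $(\xi_t)_{t=0,1,\dots}$ be the lazy walk on $G$, which stays put with
probability $1/2$ and otherwise moves to a uniform neighbour. It starts from
$x$ under $P_x$ and from a uniform vertex under $P$, and
$Q_t(x,y)=P_x[\xi_t=y]$. Making its steps at the times of a Poisson process of
rate two produces $X$. We may therefore take
\begin{equation}\label{e:lazy}
\mathcal V^u=V\setminus\{\xi_0,\dots,\xi_\Pi\},\qquad
\text{$\Pi$ Poisson with mean $2un$, independent of $\xi$.}
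\end{equation}
The spectral gap $\lambda_G$ is the smallest non-zero eigenvalue of minus the
generator of $X$. By \eqref{A2}, the eigenvalues of the symmetric matrix $Q_1$
on functions of mean zero lie in $[0,\gamma]$, where
$\gamma=e^{-\alpha_2/2}$. Hence
\begin{equation}\label{e:mix}
\Big|\sum_{x\in A}P_x[\xi_t\in A']-\frac{|A||A'|}{n}\Big|
\le\gamma^t\sqrt{|A||A'|}\qquad\text{for all $A,A'\subset V$, $t\ge0$.}
\end{equation}

We also need the bounded differences inequality \cite[Lemma 1.2]{McD89}. If
$N$ is a function of $m$ independent random variables, and changing any one of
them changes $N$ by at most $b$, then
\begin{equation}\label{e:mcd}
P\big[|N-EN|\ge t\big]\le2\exp\{-2t^2/(mb^2)\}.
\end{equation}

\subsection{Random interlacement on the tree}
Let $\mathbb T_d$ be the $d$-regular tree with root $o$. Independently, declare
$o$ open with probability $e^{-u(d-2)/(d-1)}$, and every other vertex open with
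probability
\[
p_u=\exp\Big\{-u\frac{(d-2)^2}{d(d-1)}\Big\}=(d-1)^{-u/u_\star}.
\]
Let $\Tr^u$ be the open cluster of $o$, which is empty if $o$ is closed. By
\cite{Tei09} it has the law of the vacant cluster of $o$ for random
interlacements, although we do not need this. For finite connected $A\ni o$,
\begin{equation}\label{e:cap}
P[A\subset\Tr^u]=e^{-u\capa(|A|)},\qquad\text{where }
\capa(k)=\frac{d-2}{d(d-1)}\big((d-2)k+2\big).
\end{equation}
Below the root, $\Tr^u$ is a Galton--Watson tree with binomial $(d-1,p_u)$
offspring, and we use standard facts about such trees
\cite[Chapter I]{AN72}. First,
\begin{equation}\label{e:theta}
\theta(u):=P[|\Tr^u|=\infty]=e^{-u(d-2)/(d-1)}\big(1-(1-\zeta)^d\big),
\end{equation}
where $\zeta$ is the largest root in $[0,1]$ of
$\zeta=p_u(1-(1-\zeta)^{d-1})$. The function $\theta$ is continuous, and it is
positive exactly when $u<u_\star$. Second, for $u<u_\star$ the vertices with
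infinitely many descendants form, below the root, Galton--Watson trees with no
leaves and mean offspring $(d-1)p_u>1$. So an infinite $\Tr^u$ almost surely
has at least three ends, which means that
\begin{equation}\label{e:ends}
\parbox{0.8\textwidth}{a.s.\ on $\{|\Tr^u|=\infty\}$, some vertex is the
starting point of three otherwise disjoint infinite paths in $\Tr^u$.}
\end{equation}

\section{Avoidance probability estimate}\label{s:avoid}

A \emph{segment} is a lazy walk of $L$ steps with uniform starting point. For
$v>0$, take $m=\lfloor2vn/L\rfloor$ independent segments $Y^1,\dots,Y^m$, and
define the vacant set left by them,
\[
\bV^v=V\setminus\bigcup_{i\le m}\Ran Y^i ,
\]
where $\Ran$ denotes the set of visited vertices. We show that $\bV^v$
approximately obeys \eqref{e:cap}.

\begin{proposition}\label{p:avoid}
For $v,\eps>0$ there are $r,C<\infty$ such that, for large $n$, every
non-empty connected $A\subset V$ with $|A|\le\ell$ satisfies
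\[
\big|\ln P[A\subset\bV^v]+v\capa(|A|)\big|\le\eps|A|+C\tx(B(A,r)).
\]
\end{proposition}

\begin{proof}
Let $k=|A|$, and let $h$ be the probability that a segment meets $A$. Since
$h\le(L+1)k/n$,
\begin{equation}\label{e:av1}
\ln P[A\subset\bV^v]=m\ln(1-h)=-2v\,\frac nL\,h+o(k).
\end{equation}
Splitting according to the time and place of the last visit to $A$, we get
\[
h=\frac1n\sum_{j=0}^Le_j,\qquad\text{where }
e_j=\sum_{x\in A}P_x[\xi_1,\dots,\xi_j\notin A]\le k.
\]
Fix $r\ge1$. For $r\le j\le L$, \eqref{e:mix} gives
\[
0\le e_r-e_j\le\sum_{t=r+1}^{L}\sum_{x\in A}P_x[\xi_t\in A]
\le\frac{k\gamma^r}{1-\gamma}+\frac{Lk^2}n .
\]
Therefore
\begin{equation}\label{e:av2}
\Big|\frac nL\,h-e_r\Big|\le\frac{k\gamma^r}{1-\gamma}+o(k).
\end{equation}

It remains to compute $e_r$. Take a spanning tree $T$ of $A$ and extend it to
a spanning tree $T'$ of $B(A,r)$. Call $x\in A$ \emph{good} if every edge of
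$B(x,r)$ belongs to $T'$. All but at most $d^{r+1}\tx(B(A,r))$ vertices of $A$
are good. If $x$ is good, then $B(x,r)$ is a tree. Of the $d$ edges at $x$,
those in $T$ lead into $A$. The other $d-\deg_T(x)$ lead into branches of
$B(x,r)$ that miss $A$, because the path in $T'$ between two vertices of $A$
lies in $T$. So for good $x$,
\[
P_x[\xi_1,\dots,\xi_r\notin A]=\frac{d-\deg_T(x)}{2d}\,\beta_r ,
\]
where $\beta_r$ is the probability that the lazy walk on $\mathbb T_d$, started
at a neighbour of $o$, avoids $o$ for $r-1$ steps. For the other $x$, both
sides lie in $[0,1]$. Since $\sum_{x\in A}(d-\deg_T(x))=(d-2)k+2\le dk$, we
obtain
\begin{equation}\label{e:av3}
|2e_r-\capa(k)|\le\Big|\beta_r-\frac{d-2}{d-1}\Big|\,k+2d^{r+1}\tx(B(A,r)).
\end{equation}
By the gambler's ruin formula, $\beta_r\to(d-2)/(d-1)$ as $r\to\infty$. The
claim follows from \eqref{e:av1}--\eqref{e:av3} on taking $r$ large.
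\end{proof}

\section{Segments, links and shortcuts}\label{s:coupling}

We now relate $\bV^v$ to the walk. Let $a_i$ and $b_i$ be the first and the
last vertex of $Y^i$. A \emph{bridge} from $a$ to $b$ is a lazy walk of $\ell$
steps started at $a$ and conditioned to end at $b$. It is well defined, because
by \eqref{e:mix}
\begin{equation}\label{e:unif}
|nQ_t(a,b)-1|\le n\gamma^\ell=o(1)\qquad\text{for all $t\ge\ell$ and $a,b\in V$.}
\end{equation}
Given the segments, sample independently a bridge from $b_i$ to $a_{i+1}$ for
each $i<m$, called a \emph{link}, and a bridge from $a_i$ to $b_i$ for each
$i\le m$, called the \emph{shortcut} of $Y^i$. Let $Z$ be the set of vertices
visited by all these bridges. For every realisation,
\begin{equation}\label{e:Z}
|Z|\le2m(\ell+1)=o(n).
\end{equation}
For $S\subset\{1,\dots,m\}$ put
\[
W_S=V\setminus\Big(Z\cup\bigcup_{i\in S}\Ran Y^i\Big),\qquad\text{and}\qquad
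W=\bV^v\setminus Z .
\]
Note that $Z$ does not depend on $S$, and that $W\subset W_S$ for every $S$.

\begin{lemma}\label{l:couple}
(i) If $0<v<u$, there is a coupling in which $\mathcal V^u\subset\bV^v$ w.o.p.

(ii) Let $q\in(0,1)$ and $(1-q)v>u$. Let $S$ omit each index with probability
$q$, independently of the other indices and of the segments and bridges. Then
there is a coupling in which $\mathcal V^u\supset W_S$ w.o.p.
\end{lemma}

\begin{proof}
First fix $S$. Let $w_S$ be the path that runs through $Y^1,\dots,Y^m$ and the
links between them, but takes the shortcut in place of $Y^i$ whenever
$i\notin S$. It has a deterministic number $t_S=|S|L+o(n)$ of steps. The pair
$(a_i,b_i)$ has law $Q_L(a,b)/n$. Thus for any path $w$ with $t_S$ steps,
\[
P[w_S=w]=P\big[(\xi_0,\dots,\xi_{t_S})=w\big]\,
\prod_{i<m}\frac1{nQ_\ell(b_i,a_{i+1})}\,
\prod_{i\notin S}\frac{Q_L(a_i,b_i)}{Q_\ell(a_i,b_i)},
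\]
where $a_i,b_i$ are read off from $w$. By \eqref{e:unif}, the two products
equal $1+O(n^2\gamma^\ell)$, uniformly in $S$ and $w$. So, conditionally on $S$,
we can couple the segments and bridges with $\xi$ in such a way that
$w_S=(\xi_0,\dots,\xi_{t_S})$ w.o.p. Take $\Pi$ in \eqref{e:lazy} independent of
all these variables. By Chernoff's bound, $\Pi=2un+o(n)$ w.o.p.

For (i), let $S=\{1,\dots,m\}$. Then $t_S=2vn+o(n)\le\Pi$ w.o.p., so the walk
covers all segments by time $\Pi$. For (ii), Chernoff's bound gives
$t_S=2(1-q)vn+o(n)\ge\Pi$ w.o.p., so up to time $\Pi$ the walk stays in
$\Ran w_S$, which is disjoint from $W_S$.
\end{proof}

\section{Sub-critical regime}\label{s:sub}

The following lemma turns a bound for each connected set into a bound on the
cluster size. It assumes nothing about the dependence structure.

\begin{lemma}\label{l:marked}
Let $0<p<1/(d-1)$. There are $\delta,C>0$, depending only on $p$ and $d$, with
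the following property. Let $k\ge1$, and let $U$ be a random subset of $V$ such
that $P[A\subset U]\le C_0\,p^{|A|}$ for all connected $A$ with $|A|\le k$.
Then, for each $x\in V$, the component $\comp_x$ of $x$ in $U$ satisfies
\[
P[|\comp_x|\ge k]\le\frac{CC_0}{(1+\delta)^k-1}.
\]
\end{lemma}

\begin{proof}
A \emph{marked tree} is a pair $(T,M)$, where $T$ is a finite rooted tree and
$M$ is a set of vertices of $T$ that includes all those without children. Give
it the weight $p^{|T|}\delta^{|M|}$.

We first choose $\delta$ so that the marked trees in $G$ rooted at $x$ have
bounded total weight. Let $F_j$ be the total weight of the marked trees with at
most $j$ generations that start at the root of the $(d-1)$-ary tree. The root
is marked or not, each of its children carries a marked tree or nothing, and an
unmarked root without children is forbidden. Hence
\[
F_0=0,\qquad F_{j+1}=p\big((1+\delta)(1+F_j)^{d-1}-1\big).
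\]
As $p(d-1)<1$, there is $a>0$ with $p((1+a)^{d-1}-1)<a$. Choose $\delta>0$ with
$p((1+\delta)(1+a)^{d-1}-1)\le a$. Then $F_j\le a$ for all $j$, by induction.
So the marked trees in $\mathbb T_d$ rooted at $o$ have total weight at most
$C=p(1+\delta)(1+a)^d$. The same bound holds in $G$, since trees rooted at $x$
lift injectively to the universal cover $\mathbb T_d$.

Now suppose that $|\comp_x|\ge k$. Then $U$ contains a tree $T_0\ni x$ with
exactly $k$ vertices. Each non-empty set $M$ of vertices of $T_0$, together
with the union of the paths in $T_0$ from $x$ to $M$, is a marked tree in $U$.
Therefore
\[
\big((1+\delta)^k-1\big)\mathbf 1\{|\comp_x|\ge k\}
\le\sum_{(T,M):\,|T|\le k}\delta^{|M|}\,\mathbf 1\{T\subset U\},
\]
where the sum is over marked trees in $G$ rooted at $x$. The right-hand side
has expectation at most $CC_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sub}]
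Choose $v\in(u_\star,u)$ and $p\in(p_v,1/(d-1))$, and apply
Proposition~\ref{p:avoid} with $\eps=\frac12\ln(p/p_v)$. Let $A$ be connected
with $|A|\le\ell$. Then $|B(A,r)|\le d^{r+1}|A|\le L^2$, so
$\tx(B(A,r))\le1+o(|A|)$ by \eqref{e:sparse}. Since
$e^{-v\capa(|A|)}\le p_v^{|A|}$, we get
\[
P[A\subset\bV^v]\le C_0\,p^{|A|}
\]
for a constant $C_0$. Let $\delta$ be as in Lemma~\ref{l:marked}, let
$K=(\sigma+1)/\ln(1+\delta)$, and let $k=\lceil K\ln n\rceil\le\ell$. By the
lemma and a union bound over $x$, the probability that $\bV^v$ has a component
with at least $k$ vertices is $O(n^{-\sigma})$. Lemma~\ref{l:couple}(i)
transfers this to $\mathcal V^u$.
\end{proof}

\section{Super-critical regime}\label{s:super}

We proceed in three steps. We identify the local statistics of $W$, deduce from
them that its mesoscopic components cover about $\theta(v)n$ vertices, and then
merge these components by passing from $W$ to $W_S$.

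\subsection{Approximation by random interlacements}
For $U\subset V$, let $\comp^r_x(U)$ be the component of $x$ in
$U\cap B(x,r)$. We view it as a graph rooted at $x$; it is empty if
$x\notin U$. The inclusion--exclusion step in the next proof is the one used
for vertex degrees in \cite{CT13}.

\begin{lemma}\label{l:local}
Fix $v,\eps>0$, $r\ge1$ and an isomorphism-invariant property $\mathcal A$ of
rooted graphs. Let $N(U)$ be the number of $x\in V$ for which $\comp^r_x(U)$
has $\mathcal A$. Then w.o.p.\ both $N(\bV^v)$ and $N(W)$ are within $\eps n$ of
$n\,P[\Tr^v\cap B(o,r)\text{ has }\mathcal A]$.
\end{lemma}

\begin{proof}
Let $x$ be such that $B(x,r_n)$ is a tree, and identify $B(x,r)$ with $B(o,r)$.
Let $A$ be connected, with $x\in A\subset B(x,r)$. Any neighbourhood of $A$ of
fixed radius is a tree for large $n$. So Proposition~\ref{p:avoid}, with
arbitrarily small $\eps$, and \eqref{e:cap} give
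\[
P[\comp^r_x(\bV^v)\supset A]=P[A\subset\bV^v]=P[\Tr^v\cap B(o,r)\supset A]+o(1),
\]
uniformly in $x$. There are boundedly many such $A$. By downward induction on
$|A|$, the same holds with `$=A$' in place of `$\supset A$'. With
\eqref{e:treelike}, this shows that
\[
EN(\bV^v)=n\,P[\Tr^v\cap B(o,r)\text{ has }\mathcal A]+o(n).
\]
Adding a vertex to $U$, or removing one, changes $N(U)$ by at most $d^{r+1}$.
Hence replacing one of the $m=O(n/L)$ segments changes $N(\bV^v)$ by $O(L)$. By
\eqref{e:mcd}, $N(\bV^v)$ is within $\eps n/2$ of its mean with probability at
least $1-2e^{-cn/L}$. Finally, $|N(W)-N(\bV^v)|\le d^{r+1}|Z|=o(n)$ by
\eqref{e:Z}.
\end{proof}

\subsection{Existence of mesoscopic components}
Call a component \emph{large} if it has at least $L^2$ vertices, and
\emph{small} otherwise. An \emph{$r$-fork} of a graph is a vertex from which
start three self-avoiding paths of $r$ edges with no other vertex in common.
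The next lemma is deterministic.

\begin{lemma}\label{l:fork}
For every $U\subset V$ and $r\ge1$, the small components of $U$ contain at most
$2n/r+o(n)$ $r$-forks in total.
\end{lemma}

\begin{proof}
Let $U_0$ be the union of the small components, and let $f$ be the number of
$r$-forks in it. Obtain $U_{j+1}$ from $U_j$ by deleting all vertices with
fewer than two neighbours in $U_j$. Choose $j<r$ with
$|U_j\setminus U_{j+1}|\le n/r$. Each round of deletion shortens each of the
three paths of a fork by at most one edge, so every $r$-fork still has degree
at least three in $U_j$. Therefore
\[
f-\frac{2n}r\le\sum_{x\in U_j}\big(\deg_{U_j}(x)-2\big)
=2\big(|\mathcal E_{U_j}|-|U_j|\big)\le o(n),
\]
where the last step applies \eqref{e:sparse} to each component of $U_j$.
\end{proof}

\begin{proposition}\label{p:meso}
Let $0<v<u_\star$ and $\eps>0$. Then w.o.p.\ the large components of $W$ cover
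at least $(\theta(v)-\eps)n$ vertices.
\end{proposition}

\begin{proof}
By \eqref{e:ends} there is $s$ such that, with probability at least
$\theta(v)-\eps/3$, some vertex of $B(o,s)$ is an $r$-fork of $\Tr^v$ for every
$r$. Choose $r$ with $2d^{s+1}/r<\eps/3$. Apply Lemma~\ref{l:local} with radius
$r+s$, to the property of having an $r$-fork within distance $s$ of the root.
It shows that w.o.p.\ at least $(\theta(v)-2\eps/3)n$ vertices of $W$ are
within distance $s$ of an $r$-fork of their own component. By
Lemma~\ref{l:fork}, at most $d^{s+1}(2n/r+o(n))\le\eps n/3$ of them lie in small
components.
\end{proof}

\subsection{Sprinkling and proof of Theorem~\ref{t:super}}
In the next lemma the segments and bridges are fixed, and only $S$ is random.

\begin{lemma}\label{l:sprinkle}
Fix $v,\eps>0$ and $q\in(0,1)$, and let $S$ omit each index independently with
probability $q$. There is $c>0$ such that, for large $n$, for every realisation
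of the segments and bridges, and for all $F,F'\subset V$ with
$|F|,|F'|\ge\eps n$,
\[
P[\text{$W_S$ contains no path from $F$ to $F'$}]\le2e^{-cn/L}.
\]
\end{lemma}

\begin{proof}
Choose $s$ with $\gamma^s\le\eps^2/2$. By \eqref{e:mix},
$\sum_{x\in F}P_x[\xi_s\in F']\ge\eps^2n/2$. So at least $\eps^2n/2$ vertices of
$F$ are joined to $F'$ by a path of $G$ with at most $s$ edges. Select one such
path for each of them. No vertex lies on more than $d^{s+1}$ selected paths.

Call a vertex \emph{heavy} if it is visited by more than $D$ segments. There
are at most $m(L+1)/D\le4vn/D$ heavy vertices. Discard the selected paths that
meet $Z$ or a heavy vertex. By \eqref{e:Z}, if the constant $D$ is large
enough, at least $\eps^2n/4$ paths remain.

Let $N$ be the number of remaining paths contained in $W_S$. Each remaining
path meets at most $D(s+1)$ segments, and it lies in $W_S$ if their indices are
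all omitted from $S$. Thus $EN\ge q^{D(s+1)}\eps^2n/4$. Adding one index to $S$,
or removing one, changes $N$ by at most $d^{s+1}(L+1)$. Since $m=O(n/L)$,
\eqref{e:mcd} gives $P[N=0]\le2e^{-cn/L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:super}]
Let $\eps=(\theta(u)-\rho)/4$. Choose $v\in(u,u_\star)$ with
$\theta(v)\ge\theta(u)-\eps$, and $q\in(0,1)$ with $(1-q)v>u$. Let $S$ be as in
Lemma~\ref{l:couple}(ii), and let $\mathcal L$ be the union of the large
components of $W$. By Proposition~\ref{p:meso}, w.o.p.
\begin{equation}\label{e:L}
|\mathcal L|\ge(\theta(u)-2\eps)n=(\rho+2\eps)n .
\end{equation}

Condition on the segments and bridges. There are at most $n/L^2$ large
components, hence at most $4^{n/L^2}$ pairs $F,F'$ of unions of large
components. By Lemma~\ref{l:sprinkle}, with probability at least
$1-2\cdot4^{n/L^2}e^{-cn/L}$, and so w.o.p.,
\begin{equation}\label{e:join}
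\parbox{0.8\textwidth}{any two unions of large components of $W$, each with at
least $\eps n$ vertices, are joined by a path in $W_S$.}
\end{equation}

Assume \eqref{e:L} and \eqref{e:join}. Since $W\subset W_S$, the components of
$W_S$ cut $\mathcal L$ into sets $D_1,D_2,\dots$, each a union of large
components of $W$. Let $j$ be the first index with
$|D_1\cup\dots\cup D_j|\ge\eps n$. The sets before $D_j$ have fewer than
$\eps n$ vertices in total. By \eqref{e:join}, so do the sets after $D_j$.
Hence $|D_j|\ge|\mathcal L|-2\eps n\ge\rho n$. Thus w.o.p.\ $W_S$ has a
component with at least $\rho n$ vertices, and by Lemma~\ref{l:couple}(ii) so
does $\mathcal V^u$.
\end{proof}

\section{Uniqueness of the giant component}\label{s:uniq}

The component just constructed takes up almost all the vertices that can lie in
a big component, which leaves no room for a second one.

\begin{proof}[Proof of Theorem~\ref{t:uniq}]
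Let $\eps=\min\{\kappa,\theta(u)\}/5$. We claim that w.o.p.
\begin{equation}\label{e:upper}
|\comp^u_\Max|+|\comp^u_\Sec|\le(\theta(u)+3\eps)n .
\end{equation}
This is trivial for $u=0$, as $\theta(0)=1$. For $u>0$, choose $v\in(0,u)$ with
$\theta(v)<\theta(u)+\eps$, and then $k$ with
$P[|\Tr^v|\ge k]<\theta(u)+\eps$. The component of $x$ in a set $U$ has at least
$k$ vertices if and only if $\comp^k_x(U)$ does. So by Lemma~\ref{l:local},
w.o.p.\ at most $(\theta(u)+2\eps)n$ vertices lie in components of $\bV^v$ of
size at least $k$. By Lemma~\ref{l:couple}(i), the same holds for
$\mathcal V^u$. The left-hand side of \eqref{e:upper} is then at most
$(\theta(u)+2\eps)n+2k$, which proves the claim.

By Theorem~\ref{t:super}, $|\comp^u_\Max|\ge(\theta(u)-\eps)n$ w.o.p. Together
with \eqref{e:upper}, this gives $|\comp^u_\Sec|\le4\eps n<\kappa n$ and
$|\comp^u_\Max|<(\theta(u)+\kappa)n$ w.o.p.
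\end{proof}

\end{document}
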